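\documentclass[12pt]{iopart}

\usepackage{amssymb}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\beqn{\begin{eqnarray}}
\def\eeqn{\end{eqnarray}}
\def\eqref#1{(\ref{#1})}
\newcommand{\dd}{{\rm d}}
\newcommand{\result}[2]{\begin{quote}{\bf Result #1.} {\it #2}\end{quote}}

\begin{document}

\title{Analogue Gravity Models For General Space-Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

Sound in an irrotational fluid propagates like a scalar field in a curved space-time. Hossenfelder and Zingg showed that, after a conformal rescaling, a non-relativistic fluid can locally simulate any metric which is already given in acoustic form. This form, however, appears to be very special.

We prove that in $2+1$ dimensions it is no restriction at all: every analytic space-time can locally be simulated by one irrotational fluid, relativistic or not. In $n+1$ dimensions the same is achieved by $n-1$ phase-locked condensates, and for a generic metric no smaller number will do. With $n$ condensates one can simulate smooth metrics on compact regions of any size. As examples, we give closed-form models for the equatorial Kerr geometry, including its horizons, and for the $3+1$ dimensional Kerr exterior away from the axis.

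\end{abstract}

\maketitle

\section{Introduction}

The phonons of a moving fluid obey the wave-equation of a curved space-time, whose metric is built from the density, the velocity and the speed of sound~\cite{Unruh,Visser,Review}. This makes it possible to study fields near horizons in the laboratory. It also poses an inverse problem: given a space-time, is there a fluid that simulates it?

There are two obstacles. The metric must be brought into acoustic form, with a flow that is free of vorticity. And the fluid which one then reads off must solve its own equations of motion. Hossenfelder and Zingg~\cite{HZ} dealt with the second obstacle. They let the continuity equation fix the conformal factor, and removed this factor from the wave-equation by rescaling the perturbation and adjusting its effective mass. Their general result is local and non-relativistic, and it presupposes that the first obstacle has been overcome.

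The first obstacle has been treated case by case. There are exact models for the equatorial sections of the Schwarzschild and Reissner--Nordstr\"om metrics~\cite{Oliveira}, models for the rotating BTZ metric~\cite{GL}, and recent proposals for regular black holes~\cite{PL}. The equatorial section of the Kerr metric can be modelled by a flow with vorticity~\cite{VW}. For the full Kerr metric, a non-relativistic fluid would need conformally flat slices, for which there are no-go results~\cite{GP}, while the relativistic acoustic form, or Gordon form, has been found perturbatively~\cite{LTV}. More metrics become available if one imposes a tensor field from outside, such as an anisotropic effective mass~\cite{BLV} or, for light, an anisotropic medium~\cite{Plebanski}. Here we will admit only scalar external fields.

For general metrics, the closest results we know of are the flat deformation theorems. Coll, Llosa and Soler~\cite{CLS} write an analytic Riemannian three-metric locally as a conformally flat metric plus or minus the square of a one-form, and Llosa and Soler~\cite{LS} give a version with a two-form in any dimension and signature. These forms are not required to derive from potentials, so the theorems do not provide irrotational flows.

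In this paper we remove the first obstacle without assuming any symmetry. Our main result is that every analytic metric in $n+1\geq 3$ dimensions has, near each point, an analogue made of $n-1$ irrotational condensates with locked relative phases, and that the number $n-1$ is optimal. For $n=2$ this is a single ordinary fluid. The class of metrics in~\cite{HZ} is then enlarged to all analytic metrics, and the rescaling introduced there turns out to be indispensable. For $n=3$ two condensates suffice, and no rescaling is needed. The construction works for both relativistic and non-relativistic fluids. Its starting point is that the map between laboratory and space-time, and in particular the time slicing, can be treated as an unknown.

We set up the model in section~\ref{sec:metric}. Section~\ref{sec:rescaling} deals with the fluid equations, and with the questions about the relativistic case and global validity that were left open in~\cite{HZ}. Section~\ref{sec:examples} contains explicit models of rotating black holes. The general statements are derived in section~\ref{sec:general}, and we close with a summary.

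Throughout, $n\geq 2$, the signature is $(-,+,\ldots,+)$, and $\hbar$ and the particle mass are set to one. The letter $c$ is reserved for the speed of sound. Repeated indices are summed, and all functions are smooth.

\section{The Acoustic Metric}
\label{sec:metric}

The laboratory is flat, with inertial coordinates $(t,\vec x)$. To treat both kinds of fluid at once we define
\beq
h^{\mu\nu} = {\rm diag}(-\epsilon,1,\ldots,1)~,
\eeq
with $\epsilon=0$ in the non-relativistic and $\epsilon=1$ in the relativistic case.

\subsection{One Condensate}

To a phase $\theta$ we associate a kinetic term and a flow vector,
\beq
\chi = -\partial_t\theta - \frac12 h^{\mu\nu}\partial_\mu\theta\,\partial_\nu\theta~,\qquad
u^\mu = \delta^\mu_t + h^{\mu\nu}\partial_\nu\theta~.
\label{chi}
\eeq
For $\epsilon=0$ we have $u=(1,\vec\nabla\theta)$. For $\epsilon=1$, $u$ is the gradient of the full phase $\theta-t$, and we require it to be future-directed and timelike. In the hydrodynamic limit, a condensate has the Lagrangian~\cite{Review,RBEC}
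\beq
{\cal L} = \rho\,(\chi - V) - \frac12 U\rho^2~.
\label{L1}
\eeq
Eliminating the density $\rho$ gives the scalar field theory ${\cal L}=(\chi-V)^2/(2U)$. We regard both the potential $V(t,\vec x)$ and the interaction strength $U(t,\vec x)>0$ as adjustable. A tunable $U$ is the usual way to prescribe the speed of sound independently of the density~\cite{Tunable}.

\subsection{Several Condensates}

Next we take $N$ components, labelled by $A,B=0,\ldots,N-1$, with phases
\beq
\theta_A = \theta + \alpha_A(t,\vec x)~,
\eeq
where the offsets $\alpha_A$ are imposed externally. Such locking occurs in coherently coupled condensates at frequencies well below the coupling strength. The offsets are then the phases of the coupling fields, and sound is known to become anisotropic~\cite{Martone}. We take the locked limit as the definition of our model:
\beq
{\cal L} = \rho_A(\chi_A - V_A) - \frac12 U_{AB}\rho_A\rho_B - \frac12\mu\,(\theta-\bar\theta)^2~.
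\label{LN}
\eeq
Here $\chi_A$ and $u_A$ are formed from $\theta_A$ as in \eqref{chi}, and $\bar\theta$ is the background value of $\theta$. The last term, with an adjustable function $\mu(t,\vec x)$, is the modification proposed in~\cite{HZ}. We demand that all $\rho_A$ be positive and that the symmetric matrix $U_{AB}(t,\vec x)$ be positive definite, so that the interaction energy is convex.

The background has to satisfy the Bernoulli equations and one continuity equation,
\beqn
\chi_A - V_A &=& U_{AB}\rho_B~, \label{bernoulli}\\
\partial_\mu(\rho_A u_A^\mu) &=& 0~. \label{continuity}
\eeqn
Let $\rho=\sum_A\rho_A$. For perturbations $\pi$ of $\theta$ and $r_A$ of $\rho_A$, the quadratic Lagrangian is
\beq
{\cal L}_2 = -r_A u_A^\mu\partial_\mu\pi - \frac12\rho\, h^{\mu\nu}\partial_\mu\pi\partial_\nu\pi - \frac12 U_{AB}r_Ar_B - \frac12\mu\pi^2~.
\eeq
The $r_A$ appear algebraically. Eliminating them leaves a single wave-equation,
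\beq
\partial_\mu(f^{\mu\nu}\partial_\nu\pi) - \mu\pi = 0~,\qquad
f^{\mu\nu} = \rho\, h^{\mu\nu} - (U^{-1})^{AB}u_A^\mu u_B^\nu~.
\label{wave}
\eeq

\section{Conformal Rescaling and the Fluid Equations}
\label{sec:rescaling}

We say that a region of a space-time $({\cal M},g)$ has an $N$-component {\sl analogue} if it can be identified with a laboratory region which carries a background solution of \eqref{LN} such that
\beq
f^{\mu\nu} = \psi^2\sqrt{-g}\,g^{\mu\nu}
\label{analogue}
\eeq
for some function $\psi>0$. The determinant always refers to the coordinates $(t,\vec x)$.

This definition rests on the observation of~\cite{HZ}. With $\phi=\psi\pi$, equation \eqref{analogue} gives $\partial_\mu(f^{\mu\nu}\partial_\nu\pi)=\sqrt{-g}\,(\psi\square\phi-\phi\square\psi)$. For any desired mass $m$, the choice
\beq
\mu = \psi^2\sqrt{-g}\left(m^2 - \frac{\square\psi}{\psi}\right)
\label{mu}
\eeq
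therefore turns \eqref{wave} into $\square\phi-m^2\phi=0$, and it leaves the background unchanged. We call the analogue {\sl direct} if $\psi=1$. In that case $g$ itself is the acoustic metric, and a massless field is simulated with $\mu=0$.

Suppose now that we have found laboratory coordinates and phases for which
\beq
h^{\mu\nu} - \lambda g^{\mu\nu} = k^{AB}u_A^\mu u_B^\nu~,
\label{key}
\eeq
with a function $\lambda>0$ and a positive definite symmetric matrix $k^{AB}$. Given any positive solution $\rho_A$ of \eqref{continuity}, we set
\beq
U = (\rho k)^{-1}~,\qquad V_A = \chi_A - U_{AB}\rho_B~,\qquad \psi^2 = \frac{\rho\lambda}{\sqrt{-g}}~.
\label{controls}
\eeq
Then \eqref{bernoulli} holds and $f^{\mu\nu}=\rho\lambda g^{\mu\nu}$, which is \eqref{analogue}. It thus suffices to solve \eqref{key} and \eqref{continuity}.

For $N=1$ and $\epsilon=0$, equation \eqref{key} is the familiar acoustic form
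\beq
g = \lambda\left[-c^2\dd t^2 + (\dd\vec x - \vec\nabla\theta\,\dd t)^2\right]~,\qquad c^2=1/k~.
\label{acoustic}
\eeq
For $N=1$ and $\epsilon=1$, it says that $g$ is conformal to a Gordon metric with irrotational flow and subluminal sound. In either case \eqref{continuity} is linear and homogeneous along the flow lines $\dd x^\mu/\dd\tau=u^\mu$. It is solved by
\beq
\rho = \exp\left(-\int_0^\tau \partial_\mu u^\mu\,\dd\tau'\right)~,
\eeq
with $\tau=0$ on a hypersurface transverse to the flow. This density may depend on time, but it cannot change sign. We have thus obtained the following extension of~\cite{HZ}.

\result{1}{Let $\epsilon=0$ or $1$, and let $g$ satisfy \eqref{key} with $N=1$. Then $g$ has a one-component analogue on every region in which each flow line crosses a fixed hypersurface exactly once and transversally. In particular, it has one near every point.}

The real difficulty is to find out which metrics satisfy \eqref{key}.

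\section{Examples}
\label{sec:examples}

Two examples show the mechanisms that we will use later. In the first, a change of slicing removes vorticity. In the second, an additional component accounts for slices that are not conformally flat. We take $\epsilon=0$ in this section, and $\ell$ is a positive integer winding number.

\subsection{Rotating Black Holes in $2+1$ Dimensions}

Consider a rotating metric in ingoing coordinates,
\beq
g = -H\dd v^2 + 2B\,\dd v\,\dd r + {\cal R}^2(\dd\varphi-\omega\,\dd v)^2~,
\eeq
where $H,B,{\cal R},\omega$ depend only on $r$, with $B,{\cal R}>0$ and $\omega'<0$. An irrotational vortex has angular velocity $\ell/R^2$ at laboratory radius $R$. We therefore pick a constant $\omega_0$ with $\omega+\omega_0>0$ and define
\beq
R = \sqrt{\frac{\ell}{\omega+\omega_0}}~,\qquad
C = \frac{{\cal R}R'}{R}~,\qquad
W = \sqrt{B^2-HC^2}~,
\eeq
assuming for the moment that $HC^2<B^2$. The laboratory time $t$ and angle $\Phi$ are given by
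\beq
\dd v = \dd t + \frac{C^2}{B+W}\dd r~,\qquad
\dd\varphi = \dd\Phi - \omega_0\dd t + \frac{\omega C^2}{B+W}\dd r~.
\eeq
Since $HC^2/(B+W)=B-W$, the first two terms of $g$ become $-H\dd t^2+2W\dd t\,\dd r+C^2\dd r^2$. Completing the square, we find
\beq
g = \frac{{\cal R}^2}{R^2}\left[-c^2\dd t^2 + (\dd R - v^R\dd t)^2 + R^2\Big(\dd\Phi-\frac{\ell}{R^2}\dd t\Big)^2\right]~,
\eeq
with $c=BR/(C{\cal R})$ and $v^R=-WR/(C{\cal R})$. This is \eqref{acoustic} with $\theta=\ell\Phi+\int v^R\dd R$. The continuity equation has the stationary solution $\rho=1/(R|v^R|)$.

For the equatorial section of the Kerr metric with mass $M$ and rotation parameter $0<a\leq M$, let $\Delta=r^2-2Mr+a^2$. Then
\beq
{\cal R}^2 = r^2+a^2+\frac{2Ma^2}{r}~,\quad H=\frac{\Delta}{{\cal R}^2}~,\quad B=\frac{r}{{\cal R}}~,\quad \omega=\frac{2Ma}{r{\cal R}^2}~,
\eeq
and $HC^2<B^2$ reads $\Delta{\cal R}^2\omega'^2/(4r^2)<(\omega+\omega_0)^2$. The left side is continuous for $r>0$ and decays like $r^{-6}$. For any $r_1>0$, a large enough $\omega_0$ hence satisfies the condition on all of $r\geq r_1$. This region, with the horizons that it contains, is simulated by a steady irrotational draining vortex on a finite annulus.

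\subsection{The Kerr Exterior}

We now turn to the full Kerr metric, for $r$ larger than the outer horizon radius. Let
\beq
\fl\qquad \Sigma = r^2+a^2\cos^2\vartheta~,\qquad
\Pi = \Sigma^2 + a^2(\Sigma+2Mr)\sin^2\vartheta~,\qquad
\omega = \frac{2Mar}{\Pi}~.
\eeq
We use the quasi-isotropic radius $\bar r$, defined by $2\bar r=r-M+\sqrt\Delta$, which also underlies the decomposition of the Kerr three-space in~\cite{CLS}. It obeys $\dd\bar r/\bar r=\dd r/\sqrt\Delta$, so the Boyer--Lindquist line-element is
\beq
g = -\frac{\Delta\Sigma}{\Pi}\dd t^2 + \frac{\Sigma}{\bar r^2}(\dd\bar r^2+\bar r^2\dd\vartheta^2) + \frac{\Pi\sin^2\vartheta}{\Sigma}(\dd\varphi-\omega\,\dd t)^2~.
\eeq
Take $(\bar r,\vartheta,\varphi)$ as spherical coordinates of the laboratory, and $\lambda=\Sigma/\bar r^2$. Then
\beq
h - \lambda g^{-1} = \frac{\Pi}{\bar r^2\Delta}(\partial_t+\omega\partial_\varphi)^2 + \frac{a^2(\Sigma+2Mr)}{\bar r^2\Pi}(\partial_\varphi)^2~,
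\eeq
where the squares are tensor products. Both coefficients are positive, and the two vectors span the same plane as the flows of a condensate at rest and of a line vortex. So \eqref{key} holds with $\theta_0=0$ and $\theta_1=\ell\varphi$, that is, with $u_A=\partial_t+w_A\partial_\varphi$, where $w_0=0$ and $w_1=\ell/(\bar r\sin\vartheta)^2$.

Any stationary axisymmetric densities solve \eqref{continuity}. Since $\sqrt{-g}=\Sigma\sqrt\Delta/\bar r^3$, we obtain a direct analogue from $\rho_0=\rho_1=\sqrt\Delta/(2\bar r)$ and
\beq
U_{AB} = \frac{\bar r^3}{\sqrt\Delta}\left[\frac{\Delta}{\Pi} + \frac{\Pi\,(w_A-\omega)(w_B-\omega)}{a^2(\Sigma+2Mr)}\right]~,
\eeq
with $V_A$ given by \eqref{controls}. The model is stationary and exact for every $0<a\leq M$. It covers the whole exterior, including the ergoregion, except for the axis, where the core of the vortex lies.

\section{Analogue Systems for General Space-Times}
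\label{sec:general}

\subsection{A Sufficient Condition}
\label{sec:criterion}

We first eliminate the matrix $k^{AB}$ from \eqref{key}. Take laboratory functions $\theta$ and $s^a$, $a=1,\ldots,N-1$, and put $s^0=t-\epsilon\theta$. Assume that the $N$ differentials $\dd s^A$ are independent, and let $P$ be their common kernel. We define
\beq
b = \dd\vec x^{\,2} - 2\,\dd s^0\dd\theta - \epsilon\,\dd\theta^2~.
\label{b}
\eeq
For $\epsilon=0$ this is the pullback of the flat Bargmann metric~\cite{Duval}, with the phase as the extra coordinate. Consider the following two conditions, with $\lambda>0$:
\beqn
&& g(Z,\cdot) = \lambda\, b(Z,\cdot)\quad\mbox{for all } Z\in P~, \label{cond1}\\
&& T := h-\lambda g^{-1}\quad\mbox{is positive definite on the span of the } \dd s^A~. \label{cond2}
\eeqn

These conditions imply \eqref{key}. A vector $Z\in P$ has $Z^t=\epsilon Z(\theta)$, and
\beq
Z^\flat := b(Z,\cdot) = \vec Z\cdot\dd\vec x - Z(\theta)\,\dd t~.
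\label{flat}
\eeq
It follows that $hZ^\flat=Z$. By \eqref{cond1} also $\lambda g^{-1}Z^\flat=Z$, so $TZ^\flat=0$. The covectors $Z^\flat$ form a space of dimension $n+1-N$. They vanish on the vectors $h\,\dd s^a$ and on the flow $u$ of $\theta$, because
\beq
\fl\qquad Z^\flat(h\,\dd s^a) = Z(s^a) = 0~,\qquad
Z^\flat(u) = \vec Z\cdot\vec\nabla\theta - Z(\theta) + Z^t\partial_t\theta = 0~.
\eeq
These $N$ vectors are independent. For $\epsilon=1$ this is because $u=-h\,\dd s^0$ and $h$ is invertible. For $\epsilon=0$ it is because the kernel of $h$ is spanned by $\dd s^0$, and only $u$ has a time component. They hence span the annihilator of the $Z^\flat$, and the symmetric tensor $T$ is a quadratic expression in them. By \eqref{cond2}, the $N\times N$ matrix of coefficients is positive definite.

Now let $\zeta_A\in\mathbb{R}^{N-1}$ be the vertices of any non-degenerate simplex, and choose the offsets $\alpha_A=\zeta_{Aa}s^a$. The flows $u_A=u+\zeta_{Aa}h\,\dd s^a$ are another basis of the same span, which proves \eqref{key}.

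It remains to solve the continuity equation. For $N=1$ we use Result 1. For $N\geq2$ we can prescribe the total density to be $\rho=\sqrt{-g}/\lambda$, so that $\psi=1$. To see this, solve
\beq
\partial_\mu\left(j\,h^{\mu\nu}\partial_\nu s^1\right) = -\partial_\mu(\rho u^\mu)
\label{j}
\eeq
for $j$. This is a linear ordinary differential equation along the non-vanishing vector field $h\,\dd s^1$. On a region where $j/\rho$ is bounded, choose the simplex so that its interior contains all values of $(j/\rho,0,\ldots,0)$, and let $\rho_A/\rho$ be the barycentric coordinates of this point. Then $\rho_A>0$, $\sum_A\rho_A=\rho$, and $\rho_Au_A=\rho u+j\,h\,\dd s^1$ is conserved.

Thus \eqref{cond1} and \eqref{cond2} yield an analogue, and for $N\geq2$ a direct one. For $\epsilon=1$ one has to check in addition that the flows are future-directed and timelike.

\subsection{Smooth Metrics on Large Regions}

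For $N=n$ the space $P$ is a line, and \eqref{cond1} reduces to ordinary differential equations. Let $\epsilon=0$, and let $g$ be defined near a compact set $K\subset\mathbb{R}\times\mathbb{R}^n$, with spacelike slices of constant $t$:
\beq
g = -\nu^2\dd t^2 + \gamma_{ij}(\dd\xi^i+\beta^i\dd t)(\dd\xi^j+\beta^j\dd t)~.
\eeq
With a cutoff function we extend $(\nu,\beta^i,\gamma_{ij})$ to all of $\mathbb{R}\times\mathbb{R}^n$, so that they are unchanged near $K$ and equal to $(1,0,\delta_{ij})$ outside a compact set.

Put $z=\xi^n$ and $Z=(\gamma^{in}/\gamma^{nn})\,\partial/\partial\xi^i$. This field is bounded, hence complete, and it has $Z(t)=0$ and $Z(z)=1$. Each of its integral curves therefore crosses $z=0$ exactly once. For $a=1,\ldots,n-1$, let $\bar x^a$ be the value of $\xi^a$ at the crossing. As global laboratory coordinates we take $t$, $x^a=\delta\,\bar x^a$ and $x^n=z$, with a constant $\delta>0$, and we set $s^a=x^a$. In these coordinates $Z=\partial_z$ spans $P$, and
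\beq
g(Z,\cdot) = \frac{1}{\gamma^{nn}}\left(\dd z+\beta^n\dd t\right)~.
\eeq
Comparison with \eqref{flat} shows that \eqref{cond1} holds for $\lambda=1/\gamma^{nn}$ and $\theta=-\int_0^z\beta^n\dd z'$.

On the covector $p=p_0\dd t+p_a\dd x^a=p_0\dd t+\delta\,p_a\dd\bar x^a$ we have
\beq
T(p,p) = p_ap_a + \frac{\lambda}{\nu^2}p_0^2 + {\cal O}(\delta)~,
\eeq
uniformly for $p_0^2+p_ap_a=1$ on a compact neighbourhood of $K$. So \eqref{cond2} holds there for small $\delta$. Finally, \eqref{j} is solved by integrating over $x^1$ from $x^1=0$, and $j/\rho$ is bounded on that neighbourhood. If $g$ does not depend on $t$, we can use a cutoff which does not either, and then no step introduces a time-dependence. We conclude:

\result{2}{Let $g$ be a smooth Lorentzian metric near a compact set $K\subset\mathbb{R}\times\mathbb{R}^n$, with spacelike slices of constant $t$. Then a neighbourhood of $K$ has a direct non-relativistic analogue with $n$ components. If $g$ is independent of $t$, one may take $K=\mathbb{R}\times K_0$ with $K_0$ compact, and the analogue is stationary.}

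For instance, the Kerr metric in Cartesian Kerr--Schild coordinates is smooth for $r>0$ and has $g^{tt}=-1-2Mr/\Sigma<0$. Three steady condensates hence simulate any shell $0<r_1\leq r\leq r_2$, with the axis and both horizons included.

\subsection{Analytic Metrics}
\label{sec:analytic}

We come to the main case, $N=n-1$. Let $\epsilon=0$ or $1$, and let $g$ be real-analytic near a point $p\in{\cal M}$. Now $P$ is a plane, and \eqref{cond1} is a system of partial differential equations. We will solve it by adapting the method of Janet and Cartan for isometric embeddings~\cite{Janet,Cartan}, in which the equations are differentiated and the original ones become constraints on the initial data.

\paragraph{The equations.}
As independent variables we use $(s^0,\ldots,s^{N-1},y,z)$. In this subsection, Greek indices run over all of them, $i,j$ run over all except $z$, and subscripts on maps denote partial derivatives. The unknowns are a map $Y$ into ${\cal M}$, the phase $\theta$, functions $x^1,\ldots,x^{N-1}$, and $\lambda$. These are $2n+1$ functions. The laboratory coordinates will be
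\beq
t=s^0+\epsilon\theta~,\qquad \vec x=(x^1,\ldots,x^{N-1},y,z)~.
\label{lab}
\eeq
Write $X=(s^0,\theta,\vec x)\in\mathbb{R}^{n+2}$, and let $\langle\cdot,\cdot\rangle$ be the constant bilinear form \eqref{b} on this space. Since $P$ is spanned by $\partial_y$ and $\partial_z$, condition \eqref{cond1} consists of the $2n+1$ equations
\beq
E_{z\mu}=0~,\quad E_{yi}=0~,\qquad E_{\mu\nu} := g(Y_\mu,Y_\nu)-\lambda\langle X_\mu,X_\nu\rangle~.
\label{E}
\eeq

We collect everything in one map $F=(Y,X,\lambda)$. Then $E_{\mu\nu}=G(F_\mu,F_\nu)$, where $G=g-\lambda\langle\cdot,\cdot\rangle$ is a degenerate symmetric tensor on ${\cal M}\times\mathbb{R}^{n+2}\times\mathbb{R}$. Three components of $F$, namely $s^0$, $y$ and $z$, are prescribed. We call a vector $w=(\delta Y,\delta X,\delta\lambda)$ {\sl free} if these three components vanish. Free vectors form a space of dimension $2n+1$, and $F_{zz}$ is one of them.

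With $\Gamma_{IJK}=\frac12(\partial_JG_{IK}+\partial_KG_{IJ}-\partial_IG_{JK})$, define the linear forms
\beq
L_{\mu\nu}(w) = G_{IJ}\,w^IF^J_{\mu\nu} + \Gamma_{IJK}\,w^IF^J_\mu F^K_\nu~.
\eeq
The chain rule gives the identity
\beq
2L_{\mu\nu}(F_\sigma) = \partial_\mu E_{\sigma\nu}+\partial_\nu E_{\sigma\mu}-\partial_\sigma E_{\mu\nu}~,
\label{identity}
\eeq
which does not require an inverse of $G$.

\paragraph{Evolution in $z$.}
In place of \eqref{E} we consider the system
\beq
L_{zz}(F_\mu)=0~,\qquad
Q_i := \partial_z\left[L_{yi}(F_z)\right]-\partial_y\left[L_{zi}(F_z)\right]=0~.
\label{evolution}
\eeq
The third derivatives in $Q_i$ are $G(F_z,F_{yiz})-G(F_z,F_{ziy})$, and they cancel. The only term of $Q_i$ that contains $F_{zz}$ is $L_{yi}(F_{zz})$. Hence \eqref{evolution} equates ${\cal A}F_{zz}$ to an analytic function of $F$, $F_\mu$, $F_{zi}$ and $F_{ij}$, where
\beq
{\cal A}w = \Big(G(F_\mu,w),\,L_{yi}(w)\Big)
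\eeq
is a linear map from the free vectors to $\mathbb{R}^{2n+1}$. If $F$ and $F_z$ are given analytically on $z=0$ and ${\cal A}$ is invertible at the origin, the Cauchy--Kovalevskaya theorem provides an analytic solution near the origin.

Suppose that the data also satisfy the constraints
\beq
E_{yi}=0~,\qquad E_{z\mu}=0~,\qquad L_{yi}(F_z)=0\qquad\mbox{on } z=0~.
\label{constraints}
\eeq
By \eqref{identity}, $L_{zz}(F_z)=0$ means $\partial_zE_{zz}=0$, so $E_{zz}$ vanishes everywhere. Then $L_{zz}(F_i)=0$ means $\partial_zE_{zi}=0$, so $E_{zi}$ vanishes too. Now \eqref{identity} gives $L_{zi}(F_z)=0$ and $2L_{yi}(F_z)=-\partial_zE_{yi}$. Therefore $Q_i=0$ means $\partial_z^2E_{yi}=0$. Both $E_{yi}$ and $\partial_zE_{yi}$ vanish on $z=0$, so $E_{yi}=0$. The solution thus satisfies all of \eqref{E}.

\paragraph{Initial data.}
We have to solve \eqref{constraints} in such a way that ${\cal A}$ is invertible. Choose analytic coordinates $(\xi^A,\xi^y,\xi^z)$ centred at $p$, in which the Christoffel symbols of $g$ vanish at $p$ and
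\beq
\fl\qquad g|_p = \bar g_{AB}\,\dd\xi^A\dd\xi^B+(\dd\xi^y)^2+(\dd\xi^z)^2~,\qquad \bar g={\rm diag}(-1/2,2,\ldots,2)~.
\eeq
Let $S$ be the submanifold of codimension two parametrized by
\beq
\xi^A=s^A~,\qquad \xi^y=-\frac12\bar g_{AB}s^As^B~,\qquad \xi^z=0~,
\eeq
and let $e(s)$ be its unit normal within the hypersurface $\xi^z=0$, with $e(0)=\partial/\partial\xi^y$. On $z=0$ we put
\beq
Y=\exp_{S(s)}\big(y\,e(s)\big)~,\qquad \theta=0~,\qquad x^a=s^a~,\qquad\lambda=1~.
\label{data}
\eeq
The $y$-curves are unit-speed geodesics that leave $S$ orthogonally, so the Gauss lemma gives $g(Y_y,Y_y)=1$ and $g(Y_y,Y_A)=0$. Likewise $\langle X_y,X_y\rangle=1$ and $\langle X_y,X_A\rangle=0$. Hence $E_{yi}=0$ on $z=0$.

For these data $X_{yi}=0$ and $\lambda_i=0$, so that
\beq
L_{yi}(w)=g(\delta Y,\nabla_yY_i)+\frac12\,\delta\lambda\,\langle X_y,X_i\rangle~.
\eeq
Here $\nabla_yY_y=0$, and $\nabla_yY_A=\nabla_Ae$ on $S$. At $p$, the vector $\nabla_Ae$ has no $\xi^z$-component, is orthogonal to $e$, and obeys $g(\nabla_Ae,Y_B)=-g(e,\nabla_AY_B)=\bar g_{AB}$. It is therefore equal to $Y_A$, and at the origin
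\beq
L_{yy}(w)=\frac12\,\delta\lambda~,\qquad L_{yA}(w)=g(\delta Y,Y_A)~.
\label{Lorigin}
\eeq
This is where the curvature of $S$ is needed.

At the origin we now choose $Y_z=\partial/\partial\xi^z$ and $\theta_z=x^a_z=\lambda_z=0$. This satisfies $E_{z\mu}=0$ and, by \eqref{Lorigin}, $L_{yi}(F_z)=0$ at that point. To see that ${\cal A}$ is invertible there, let $w$ be free with ${\cal A}w=0$. From \eqref{Lorigin} we get $\delta\lambda=0$ and $g(\delta Y,Y_A)=0$. Since $w$ is free, $\langle X_y,\delta X\rangle=\langle X_z,\delta X\rangle=0$, so $G(F_y,w)=G(F_z,w)=0$ makes $\delta Y$ orthogonal also to $Y_y$ and $Y_z$. Hence $\delta Y=0$. The remaining equations are $G(F_0,w)=\delta\theta=0$ and $G(F_a,w)=-\delta x^a=0$. Thus $w=0$.

At the other points of $z=0$, we regard
\beq
G(F_i,F_z)=0~,\qquad \frac12G(F_z,F_z)=0~,\qquad L_{yi}(F_z)=0
\eeq
as $2n+1$ algebraic equations for the free components of $F_z$. Their Jacobian is ${\cal A}$. The analytic implicit function theorem therefore extends our choice at the origin to a solution nearby. All constraints \eqref{constraints} are now satisfied, and we obtain a solution of \eqref{E}.

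\paragraph{The fluid.}
At the origin the $Y_\mu$ form a basis, $\dd\theta=0$, and $\dd x^a=\dd s^a$. So $Y$ and \eqref{lab} are both local diffeomorphisms, and together they identify a neighbourhood of $p$ with a laboratory region on which \eqref{cond1} holds. At the origin we also have $\lambda=1$ and
\beq
T(\dd s^A,\dd s^B)={\rm diag}(2-\epsilon,\,1/2,\ldots,1/2)~,
\eeq
so $\lambda>0$ and \eqref{cond2} hold nearby. Moreover, $u=\partial_t$ at the origin. For $N\geq2$ we solve \eqref{j} with $j=0$ at the origin, and take a small simplex around zero. On a small enough neighbourhood all $\rho_A$ are then positive and, for $\epsilon=1$, all flows are future-directed and timelike. With section~\ref{sec:criterion}, this proves our main result.

\result{3}{Let $g$ be a real-analytic Lorentzian metric in $n+1\geq3$ dimensions, and let $\epsilon=0$ or $1$. Then every point has a neighbourhood which has an analogue with $n-1$ components. For $n\geq3$ the analogue can be chosen to be direct.}

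In particular, every analytic $2+1$ dimensional metric can locally be written in the irrotational acoustic form \eqref{acoustic}, and also, up to a conformal factor, in irrotational Gordon form.

\subsection{Optimality}

It has long been observed that the acoustic metric contains fewer functions than a general metric~\cite{Visser,Review}. To turn such a count into a proof, we count Taylor coefficients.

We may allow any Lagrangian ${\cal L}(\chi_0,\ldots,\chi_{N-1},\theta,t,\vec x)$. Its Hessian with respect to $\partial_\mu\theta$ is a combination of $h^{\mu\nu}$ and the $u_A^\mu u_B^\nu$. If $g$ has an analogue, then in any chart $\xi$ of ${\cal M}$
\beq
g^{\mu\nu} = \frac{\partial\xi^\mu}{\partial x^\alpha}\frac{\partial\xi^\nu}{\partial x^\beta}\left(\sigma h^{\alpha\beta}-\kappa^{AB}u_A^\alpha u_B^\beta\right)
\eeq
for some function $\sigma$ and symmetric matrix $\kappa^{AB}$, where $x^\alpha=(t,\vec x)$.

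The $r$-jet of a function of $n+1$ variables, that is, the list of its derivatives up to order $r$ at a point, has $J_r={r+n+1\choose n+1}$ entries. The $\frac12(n+1)(n+2)J_r$ entries of the $r$-jet of $g^{\mu\nu}(\xi)$ are fixed rational functions of the $r$-jets of $\sigma,\kappa^{AB}$ and the $(r+1)$-jets of $\xi^\mu,\theta_A$. The denominators are powers of $\det(\partial\xi/\partial x)$, and the number of variables is
\beq
\Big(1+\frac12N(N+1)\Big)J_r+(n+1+N)J_{r+1}~.
\eeq
As $r\to\infty$ we have $J_{r+1}/J_r\to1$. The number of functions minus the number of variables, divided by $J_r$, therefore tends to
\beq
\frac12\left[n(n+1)-(N+1)(N+2)\right]~,
\eeq
which is positive for $N\leq n-2$.

For such $N$ and large $r$ there are more rational functions than variables, so they are algebraically dependent. Hence a fixed non-zero polynomial ${\cal P}$ in the $r$-jet of $g^{\mu\nu}$ vanishes wherever $g$ has an analogue. The Lorentzian jets with ${\cal P}\neq0$ are open and dense among all Lorentzian jets, and each is attained by an analytic metric. If an analytic metric on a connected chart has ${\cal P}\neq0$ at one point, it has ${\cal P}\neq0$ on a dense set. No open part of that chart then has an analogue.

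The same argument applies to direct analogues with $n=2$ and $N=1$. In laboratory coordinates we then have $g^{\mu\nu}=-f^{\mu\nu}/\det f$, which is rational in $\rho$, $U$ and $\partial\theta$. Since $u^t\neq0$, the continuity equation expresses the $r$-jet of $\rho$ rationally through its purely spatial derivatives and the $(r+1)$-jet of $\theta$. Counting $U$, $\theta$, $\xi^\mu$ and $\rho$, we are left with $J_r+4J_{r+1}+{r+2\choose2}$ variables. For large $r$ this is less than $6J_r$, and we again obtain a polynomial obstruction.

Let us call an analytic metric on a connected chart {\sl generic} if the relevant polynomial does not vanish identically on it. We have shown:

\result{4}{For $n\geq3$, no open part of a generic analytic space-time has an analogue with fewer than $n-1$ components. For $n=2$, no open part of a generic analytic space-time has a direct analogue with one component. Both statements hold for $\epsilon=0$ and $\epsilon=1$.}

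\section{Conclusion}

We have determined how many phase-locked irrotational condensates are needed to simulate a scalar field locally on a general analytic space-time with $n$ spatial dimensions. The number is $n-1$, for both relativistic and non-relativistic fluids. In $2+1$ dimensions, a single fluid reaches every analytic metric if the rescaling of Hossenfelder and Zingg is allowed, whereas the direct analogues are non-generic. In $3+1$ dimensions one fluid generically fails even with the rescaling, and two succeed without it. With $n$ components, the non-relativistic construction extends to smooth metrics and to compact regions of any size.

Result 3 is local and uses analyticity, and its background may depend on time even if the metric does not. We do not know whether $n-1$ components suffice for all smooth metrics. Result 4 concerns generic metrics, so it does not decide whether the Kerr metric has a Gordon form. Finally, all statements are exact within the hydrodynamic, phase-locked model \eqref{LN} with freely adjustable external fields. How well a given experiment can approach this limit is a separate question.

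\section*{References}

\begin{thebibliography}{99}

\bibitem{Unruh} Unruh W G 1981 {\it Phys. Rev. Lett.} {\bf 46} 1351

\bibitem{Visser} Visser M 1998 {\it Class. Quantum Grav.} {\bf 15} 1767 (arXiv:gr-qc/9712010)

\bibitem{Review} Barcel\'o C, Liberati S and Visser M 2011 {\it Living Rev. Relativ.} {\bf 14} 3 (arXiv:gr-qc/0505065)

\bibitem{HZ} Hossenfelder S and Zingg T 2017 Analogue gravity models from conformal rescaling (arXiv:1703.04462)

\bibitem{Oliveira} de Oliveira C C, Mosna R A, Pitelli J P M and Richartz M 2021 Analogue models for Schwarzschild and Reissner--Nordstr\"om spacetimes (arXiv:2106.03960)

\bibitem{GL} Giacomelli L and Liberati S 2017 Rotating black hole solutions in relativistic analogue gravity (arXiv:1705.05696)

\bibitem{PL} Pomakov V and Liberati S 2026 Analog regular black holes and black hole mimickers in a Bose--Einstein condensate: from the core to the light rings (arXiv:2610.26257)

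\bibitem{VW} Visser M and Weinfurtner S 2005 {\it Class. Quantum Grav.} {\bf 22} 2493 (arXiv:gr-qc/0409014)

\bibitem{GP} Garat A and Price R H 2000 {\it Phys. Rev.} D {\bf 61} 124011

\bibitem{LTV} Liberati S, Tricella G and Visser M 2018 Towards a Gordon form of the Kerr spacetime (arXiv:1803.03933)

\bibitem{BLV} Barcel\'o C, Liberati S and Visser M 2001 {\it Class. Quantum Grav.} {\bf 18} 1137

\bibitem{Plebanski} Pleba\'nski J 1960 {\it Phys. Rev.} {\bf 118} 1396

\bibitem{CLS} Coll B, Llosa J and Soler D 2002 {\it Gen. Rel. Grav.} {\bf 34} 269 (arXiv:gr-qc/0104070)

\bibitem{LS} Llosa J and Soler D 2005 {\it Class. Quantum Grav.} {\bf 22} 893 (arXiv:gr-qc/0406111)

\bibitem{RBEC} Fagnocchi S, Finazzi S, Liberati S, Kormos M and Trombettoni A 2010 {\it New J. Phys.} {\bf 12} 095012 (arXiv:1001.1044)

\bibitem{Tunable} Barcel\'o C, Liberati S and Visser M 2003 {\it Phys. Rev.} A {\bf 68} 053613

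\bibitem{Martone} Martone G I, Li Y, Pitaevskii L P and Stringari S 2012 {\it Phys. Rev.} A {\bf 86} 063621 (arXiv:1207.6804)

\bibitem{Duval} Duval C, Burdet G, K\"unzle H P and Perrin M 1985 {\it Phys. Rev.} D {\bf 31} 1841

\bibitem{Janet} Janet M 1926 {\it Ann. Soc. Polon. Math.} {\bf 5} 38

\bibitem{Cartan} Cartan \'E 1927 {\it Ann. Soc. Polon. Math.} {\bf 6} 1

\end{thebibliography}

\end{document}
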